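\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\w}{\omega_R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Wed}{{\textstyle\bigwedge^2_R}}

\begin{document}

\title[A Short Proof of the Lyle--Maitra Theorem]{A Short Proof of the
Lyle--Maitra Theorem on Trace Ideals and Annihilators of (co)Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a numerical semigroup ring of minimal multiplicity. Lyle and
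Maitra characterized the homogeneous ideals with trace $\m$ through
annihilators of (co)homology, colon ideals and syzygies. We give a short proof
of their theorem, with all sixteen of its conditions. The difficult implication
comes from dividing the relations of the ideal by a minimal reduction of $\m$,
and noting that vectors with $u\otimes v=v\otimes u$ are linearly dependent.
The same argument answers a question of Dao--Kobayashi--Takahashi for all
generically Gorenstein Cohen--Macaulay local rings of dimension one and minimal
multiplicity. We also verify the Lyle--Maitra counterexample to the general
question without computing a free resolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Cohen--Macaulay local ring with canonical module $\w$. The
commutative Tachikawa conjecture, as formulated in \cite{ABS}, asserts that $R$
is Gorenstein as soon as $\Ext^i_R(\w,R)$ vanishes for every $i>0$. The
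\emph{trace ideal} $\tr_R(M)$ of a module $M$ is the sum of the images of all
maps $M\to R$. The Gorenstein property amounts to $\tr_R(\w)=R$, and following
\cite{HHS} one calls $R$ \emph{nearly Gorenstein} when $\m\subseteq\tr_R(\w)$.
Dao--Kobayashi--Takahashi \cite[Question 4.3]{DKT} proposed weakening the
hypothesis and the conclusion of the conjecture together:

\begin{question}\label{q}
If $\m$ annihilates $\Ext^i_R(\w,R)$ for every $i>0$, is $R$ nearly Gorenstein?
\end{question}

They proved that it is when $R$ is generically Gorenstein of type $2$
\cite[Theorem 4.4]{DKT}. Lyle and Maitra \cite{LM} found a counterexample in
general, and gave a positive answer for numerical semigroup rings of minimal
multiplicity; see \cite{ADDNT} for later work on the question. Their positive
answer is the case $I\cong\w$ of the following result
\cite[Theorem 1.2]{LM}.

\begin{theorem}[Lyle--Maitra]\label{intro1}
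Let $R$ be a numerical semigroup ring of minimal multiplicity. For a
nonprincipal ideal $I$ with minimal homogeneous generators $x_1,\dots,x_n$ of
increasing degrees, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $(x_1:I)=\m$.
\item[(b)] $\tr_R(I)=\m$.
\item[(c)] $\m\Ext^1_R(I,\Hom_R(I,\w))=0$.
\item[(d)] $\m\Tor_1^R(I,R/I)=0$.
\item[(e)] The Koszul boundaries and cycles satisfy $\m B_1(I)\subseteq IZ_1(I)$.
\item[(f)] $\m\Wed(I)=0$.
\item[(g)] There is a graded isomorphism
$\Omega^1_R(I)\cong\bigoplus_{i=2}^n\m(-|x_i|)$.
\end{enumerate}
In \textup{(c)--(f)} one may use the element $y=t^{e(R)}$ in place of $\m$.
\end{theorem}

In this note we give a short proof of the full sixteen-condition version
\cite[Theorem 4.8]{LM} of this result (see Theorem \ref{main}). The difficulty
is to deduce (a) from $yB_1(I)\subseteq IZ_1(I)$. The only earlier proof we know
is the original one. It runs an induction over the generators of $I$, based on a
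decomposition of monomial colon ideals \cite[3.19, 4.6]{LM}. It needs certain
syzygies, colon ideals and trace ideals to be Ulrich modules \cite[3.12]{LM},
and this rests in turn on a study of free summands of duals
\cite[3.7--3.10]{LM} and on results of \cite{DEL,KT}. None of these steps is
needed here.

Instead we use the ring $S=y^{-1}\m$. The relations among the $x_i$ over $R$ are
exactly $y$ times their relations over $S$. After $y$ is cancelled, the
containment $yB_1(I)\subseteq IZ_1(I)$ therefore says that
$x_i\otimes x_j=x_j\otimes x_i$ in $IS\otimes_SIS$. By linear algebra $IS$ is
principal, which means that
\[\m I=x_1\m.\]
Each of (a)--(g) follows from this equality in a few lines. The grading serves
only to select the generator $x_1$, so we obtain more (see Theorem
\ref{general}):

\begin{theorem}\label{intro2}
Conditions \textup{(b)--(f)} are equivalent for every nonprincipal $\m$-primary
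ideal of a one-dimensional Cohen--Macaulay local ring that has minimal
multiplicity and a canonical module. If the ring is also generically Gorenstein,
then the answer to Question \ref{q} is yes.
\end{theorem}

The ring $S=(\m:_Q\m)$ is a classical tool; see Lipman \cite{Li}. It is related
to the almost Gorenstein property in \cite{BF,GMP} and to syzygies in \cite{Ko}.
Closest to our use of it are \cite[Lemma 3.14]{CCHK}, which compares the traces
of an Ulrich module over $R$ and over $S$, and \cite{LLM}, where it is applied
to traces of duals. Lemma \ref{symmetric} is a form of the folklore fact that
a finitely generated module satisfying $u\otimes v=v\otimes u$ identically (a
\emph{symtrivial} module in the terminology of \cite{Br}) is locally cyclic. The
containments of Proposition \ref{chain} are known and are also used in
\cite{LM}; compare \cite{SV,DKT,Dey}. We prove them to keep the argument
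self-contained. Our contribution is the cancellation in Proposition \ref{key}
and the reduction of all the conditions to the single equality above.

Section \ref{background} fixes notation, and Section \ref{prelim} contains three
elementary results that do not require minimal multiplicity. Theorems
\ref{intro1} and \ref{intro2} are proved in Section \ref{mainsec}. Section
\ref{counter}, which those proofs do not use, gives a brief verification of the
counterexample of \cite{LM}.

\section{Background and Notation}\label{background}

A numerical semigroup ring is a ring $k[H]=k[t^h\mid h\in H]$ or its completion
$k[\![H]\!]$, where $H\subseteq\mathbb N$ is a submonoid with finite complement.
In both rings we call $ct^h$, for $0\ne c\in k$, homogeneous of degree
$|ct^h|=h$, and we call an ideal homogeneous if such elements generate it.
Statements about graded isomorphisms refer to $k[H]$.

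From now on $(R,\m,k)$ is either a one-dimensional Cohen--Macaulay local ring
with a canonical module, or a ring $k[H]$ with its homogeneous maximal ideal. In
the second case ideals and modules are graded. We write $Q$ for the total
quotient ring, and $(-)^\vee=\Hom_R(-,\w)$.

The ring $R$ has \emph{minimal multiplicity} if $\dim_k\m/\m^2$ equals the
multiplicity $e(R)$. If $(y)$ is a reduction of $\m$, then $\m/y\m$ has length
$e(R)$, so minimal multiplicity is equivalent to
\begin{equation}\label{minmult}
\m^2=y\m.
\end{equation}
In a numerical semigroup ring $e(R)$ is the least positive element of $H$, and
we take $y=t^{e(R)}$. Here the length can be read off directly: $\m/y\m$ has a
basis with one monomial for each residue class modulo $e(R)$.

We fix an $\m$-primary ideal $I$ with minimal generators $x_1,\dots,x_n$, where
$n\ge2$. (Principal ideals must be excluded, since they have trace $R$.) Let $F$
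be free with basis $e_1,\dots,e_n$, with $|e_i|=|x_i|$ in the graded case, and
map $F$ onto $I$ by $e_i\mapsto x_i$. Put
\[Z=Z_1(I)=\Omega^1_R(I)=\ker(F\to I),\qquad
B=B_1(I)=\sum_{i<j}R(x_ie_j-x_je_i).\]
Clearly $B\subseteq Z\cap IF$, and $Z\subseteq\m F$ because the generators are
minimal. Tensoring $0\to Z\to F\to I\to0$ with $I$ and with $R/I$ gives
\begin{equation}\label{tensor}
I\otimes_RI\cong IF/IZ,\qquad \Tor_1^R(I,R/I)\cong(Z\cap IF)/IZ,
\end{equation}
where $u\otimes x_i$ corresponds to the class of $ue_i$.

The one substantial result we quote is local duality
\cite[Corollary 3.5.9]{BH}. For finitely generated $M$ it gives
$\Gamma_\m(M)\cong\Hom_R(\Ext^1_R(M,\w),E_R(k))$, and hence
\begin{equation}\label{duality}
\Ann_R\Ext^1_R(M,\w)=\Ann_R\Gamma_\m(M).
\end{equation}
In the graded case both modules in \eqref{duality} are supported only at $\m$,
so the equality follows by localizing.

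\section{Preliminary Results}\label{prelim}

\subsection{Symmetric Tensors}

\begin{lem}\label{symmetric}
Let $A$ be a ring with $R\subseteq A\subseteq Q$, let $\n$ be a maximal ideal of
$A$, and put $W=\{w\in A^{\oplus n}\mid\sum_iw_ix_i=0\}$. If $B\subseteq IW$,
then $V=IA/I\n$ has dimension at most $1$ over $A/\n$.
\end{lem}

\begin{proof}
Consider the $A$-linear map
\[\varphi:(IA)^{\oplus n}\to V\otimes_{A/\n}V,\qquad
(a_1,\dots,a_n)\mapsto\sum_i\bar a_i\otimes\bar x_i.\]
For $a\in I$ and $w\in W$ we have
$\varphi(aw)=\bar a\otimes\overline{\sum_iw_ix_i}=0$. So $\varphi(B)=0$, that
is, $\bar x_i\otimes\bar x_j=\bar x_j\otimes\bar x_i$ for all $i,j$. Hence no
two of the $\bar x_i$ are linearly independent. As they span $V$, we are done.
\end{proof}

\subsection{Trace Ideals and Annihilators}

\begin{prop}\label{chain}
For any nonzerodivisor $x\in I$ we have
\begin{align*}
(x:I)\subseteq\tr_R(I)&\subseteq\bigcap_{i>0}\Ann_R\Ext^i_R(I,I^\vee)
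\subseteq\Ann_R\Ext^1_R(I,I^\vee)\\
&=\Ann_R\Tor_1^R(I,R/I)\subseteq(IZ:_RB)\ne R,
\end{align*}
and also $\Ann_R\Wed(I)\subseteq(IZ:_RB)$. Moreover, $\tr_R(I)$ annihilates
$\Ext^i_R(I,N)$ for every module $N$ and every $i>0$.
\end{prop}

\begin{proof}
If $a\in(x:I)$, then $u\mapsto au/x$ is a map $I\to R$ sending $x$ to $a$, so
$a\in\tr_R(I)$. If $f\in\Hom_R(I,R)$ and $u,v\in I$, then $f(u)v=uf(v)$. Thus
multiplication by $f(u)$ on $I$ factors as
$I\xrightarrow{f}R\xrightarrow{u}I$, and so it induces zero on $\Ext^i_R(I,N)$
for $i>0$. This proves the first line and the last assertion.

For the equality, Hom-tensor adjunction identifies $\Ext^1_R(I,I^\vee)$ with the
cokernel of $(I\otimes_RF)^\vee\to(I\otimes_RZ)^\vee$. The map
$I\otimes_RZ\to I\otimes_RF=IF$ has image $IZ$, and its kernel $\Tor_1^R(I,I)$
is torsion. Since $\w$ is torsion-free, $(I\otimes_RZ)^\vee=(IZ)^\vee$. Also
$\Ext^1_R(IF,\w)=0$ by \eqref{duality}. Therefore
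\[\Ext^1_R(I,I^\vee)\cong\Ext^1_R(IF/IZ,\w).\]
The submodule $(Z\cap IF)/IZ$ of $IF/IZ$ is killed by $I$, and the quotient by
it is the torsion-free module $I^2$. So this submodule is $\Gamma_\m(IF/IZ)$,
and the equality follows from \eqref{tensor} and \eqref{duality}.

The two containments in $(IZ:_RB)$ come from \eqref{tensor}. For $\Tor$, use
$B\subseteq Z\cap IF$. For the exterior square, use the map
$\Wed(I)\to I\otimes_RI$, $u\wedge v\mapsto u\otimes v-v\otimes u$, which sends
$x_i\wedge x_j$ to the class of $x_ie_j-x_je_i$. Finally, $B\not\subseteq IZ$ by
Lemma \ref{symmetric} with $A=R$ and $\n=\m$, because $n\ge2$.
\end{proof}

\subsection{The Equality \texorpdfstring{$\m I=x\m$}{mI=xm}}

The wedge computation below is the one in the proof of \cite[Theorem 4.8]{LM}.

\begin{lem}\label{equality}\
\begin{enumerate}
\item[(1)] If $\m I=x\m$ for some $x\in I$, then $\m\subseteq(x:I)$ and
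$\m\Wed(I)=0$.
\item[(2)] If $R=k[H]$, then $\m I=x_1\m$ if and only if there is a graded
isomorphism $Z\cong\bigoplus_{i=2}^n\m(-|x_i|)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is clear. Given $a\in\m$ and $u,v\in I$, write $au=bx$ and
then $bv=cx$ with $b,c\in\m$. Then $a(u\wedge v)=x\wedge bv=c(x\wedge x)=0$.

(2) Since $Z\subseteq\m F$, there is a graded exact sequence
\[0\to Z\to\m F\to\m I\to0,\]
in which the summand $\m e_1$ of $\m F$ maps isomorphically onto $x_1\m$. If
$x_1\m=\m I$, then $\m F=Z\oplus\m e_1$, so
$Z\cong\m F/\m e_1\cong\bigoplus_{i=2}^n\m(-|x_i|)$. Conversely, given such an
isomorphism, the sequence shows that $\m I$ has the same Hilbert function as its
submodule $x_1\m$. So the two are equal.
\end{proof}

\section{Main Results}\label{mainsec}

Minimal multiplicity enters only through the next statement.

\begin{prop}\label{key}
Suppose $\m^2=y\m$ for a nonzerodivisor $y\in\m$. Then $S=y^{-1}\m$ is a subring
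of $Q$ containing $R$. If $yB\subseteq IZ$, then $\dim_{S/\n}(IS/I\n)\le1$ for
every maximal ideal $\n$ of $S$.
\end{prop}

\begin{proof}
We have $R\subseteq S$ and $S\cdot S=y^{-2}\m^2=S$. Let
$W=\{w\in S^{\oplus n}\mid\sum_iw_ix_i=0\}$. Since
$Z\subseteq\m F=yS^{\oplus n}$, we have $Z=yW$. The hypothesis now reads
$yB\subseteq yIW$. Cancel $y$ and apply Lemma \ref{symmetric}.
\end{proof}

Apart from (0), the conditions below are the sixteen conditions of
\cite[Theorem 4.8]{LM}, renumbered. They include those of Theorem \ref{intro1}.

\begin{theorem}\label{main}
Let $R$ be a numerical semigroup ring of minimal multiplicity, and put
$y=t^{e(R)}$. Let $I$ be a nonprincipal ideal with minimal homogeneous
generators $x_1,\dots,x_n$, where $|x_1|<\dots<|x_n|$. Then all of the following
conditions are equivalent:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{rl@{\qquad}rl}
(0)&\m I=x_1\m,&&\\
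(1)&(x_1:I)=\m,&(1')&y\in(x_1:I),\\
(2)&\tr_R(I)=\m,&(2')&y\in\tr_R(I),\\
(3)&\m\Ext^i_R(I,I^\vee)=0\text{ for all }i>0,&
(3')&y\Ext^i_R(I,I^\vee)=0\text{ for all }i>0,\\
(4)&\m\Ext^1_R(I,I^\vee)=0,&(4')&y\Ext^1_R(I,I^\vee)=0,\\
(5)&\m\Tor_1^R(I,R/I)=0,&(5')&y\Tor_1^R(I,R/I)=0,\\
(6)&\m B_1(I)\subseteq IZ_1(I),&(6')&yB_1(I)\subseteq IZ_1(I),\\
(7)&\m\Wed(I)=0,&(7')&y\Wed(I)=0,\\
(8)&\multicolumn{3}{l}{\text{some ideal isomorphic to $I$ contains $y$,}}\\
(9)&\multicolumn{3}{l}{Z_1(I)\cong\bigoplus_{i=2}^n\m(-|x_i|)
\text{ as graded modules.}}
\end{array}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{equality}(1) and Proposition \ref{chain}, condition (0) implies
(1)--(7). Each of these implies its primed version, and by Proposition
\ref{chain} each primed condition implies $(6')$.

Assume $(6')$. By \eqref{minmult}, Proposition \ref{key} applies. Here $S$ is the
numerical semigroup ring of $\{h-e(R)\mid0\ne h\in H\}$. Let $\n$ be the maximal
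ideal generated by its monomials of positive degree. Every nonzero element of
$I\n$ has $t$-adic order greater than $|x_1|$, so $x_1\notin I\n$. Hence $x_1$
spans $IS/I\n$, and Nakayama's lemma, local or graded, gives $IS=x_1S$.
Multiplying by $y$ yields (0).

It remains to treat (8) and (9). If $(1')$ holds, then $(y/x_1)I$ is an ideal
as in (8). In turn (8) implies $(2')$, since $\tr_R(I)$ contains every ideal
isomorphic to $I$. Finally, (0) is a condition on exponents, so it is the same
in $k[H]$ and in $k[\![H]\!]$. It is equivalent to (9) by Lemma
\ref{equality}(2).
\end{proof}

The two applications in \cite[4.9, 4.10]{LM} follow at once.

\begin{cor}
Let $R$ be a numerical semigroup ring with $e(R)\ge2$.
\begin{enumerate}
\item[(1)] $R$ has minimal multiplicity exactly when
$Z_1(\m)\cong\m^{\oplus(e(R)-1)}$.
\item[(2)] If $R$ has minimal multiplicity, then it is nearly Gorenstein exactly
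when $y\Ext^1_R(\w,R)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
For $I=\m$, condition (0) is \eqref{minmult}. This gives one direction of (1),
and comparing ranks gives the other. Part (2) is clear if $R$ is Gorenstein.
Otherwise take a homogeneous ideal $I\cong\w$ in Theorem \ref{main}, so that
$I^\vee\cong R$.
\end{proof}

Without a grading, only the choice of the generator of $IS$ has to change.

\begin{theorem}\label{general}
Let $R$ be a one-dimensional Cohen--Macaulay local ring of minimal multiplicity
with a canonical module, and let $I$ be a nonprincipal $\m$-primary ideal. Then
conditions \textup{(2)--(7)} of Theorem \ref{main} are equivalent. In
particular, if $R$ is generically Gorenstein and $\m\Ext^1_R(\w,R)=0$, then $R$
is nearly Gorenstein.
\end{theorem}

\begin{proof}
The faithfully flat extension $R\to R[X]_{\m R[X]}$ preserves the hypotheses,
and it preserves and reflects (2)--(7). So we may assume that $k$ is infinite.
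Then $\m$ has a principal reduction $(y)$, and \eqref{minmult} holds. Suppose
one of (2)--(7) holds. Then $yB\subseteq IZ$ by Proposition \ref{chain}, so
Proposition \ref{key} applies.

The ring $S$ is module-finite over $R$, so it has finitely many maximal ideals
$\n$, and each contains $\m$. As $IS$ is a finitely generated faithful
$S$-module, $IS\ne I\n$. Hence $(I\cap I\n)/\m I$ is a proper subspace of
$I/\m I$. Since $k$ is infinite, some $x\in I$ lies outside every $I\n$. This
$x$ spans each $IS/I\n$, so $IS=xS$ by Nakayama's lemma. Thus $x$ is a
nonzerodivisor and $\m I=x\m$. Now Lemma \ref{equality}(1) and Proposition
\ref{chain} give all of (2)--(7).

If $R$ is generically Gorenstein but not Gorenstein, then $\w$ is isomorphic to
a nonprincipal $\m$-primary ideal \cite[Proposition 3.3.18]{BH}. The last
assertion is $(4)\Rightarrow(2)$ for this ideal.
\end{proof}

\section{A Counterexample}\label{counter}

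The following ring, of embedding dimension $4$, multiplicity $5$ and type $3$,
was found by Lyle and Maitra \cite[Theorem 5.3]{LM}. They verify its properties
from the first two matrices of a free resolution of $\w$. With Proposition
\ref{chain} it is enough to inspect exponents.

\begin{theorem}[Lyle--Maitra]
The ring $R=k[\![t^5,t^6,t^{13},t^{14}]\!]$ is not nearly Gorenstein, although
$\m\Ext^i_R(\w,R)=0$ for all $i>0$.
\end{theorem}

\begin{proof}
Trace ideals and $\Ext$ commute with completion, so we work with $R=k[H]$, where
$H=\{0,5,6,10,11,12,\dots\}$. The largest integer outside $H$ is $9$, so the
$t^s$ with $9-s\notin H$ span a canonical module $K$ \cite[Example 2.1.9]{GW}.
Its set of exponents is $E=\mathbb N\setminus\{3,4,9\}$, and $K=R+Rt+Rt^2$. Thus
$(R:_QK)=t^{10}k[t]$, and $\tr_R(K)=K(R:_QK)=t^{10}k[t]$ does not contain $t^5$.
So $R$ is not nearly Gorenstein.

Take $I=t^{10}K=(t^{10},t^{11},t^{12})$. Every relation over $Q$ among these
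generators is uniquely of the form $\rho(p,q)=(tp,\;tq-p,\;-q)$. The homogeneous
relations are
\[\rho(\alpha t^{d-1},\beta t^{d-2})=
(\alpha t^d,\;(\beta-\alpha)t^{d-1},\;-\beta t^{d-2}),\qquad\alpha,\beta\in k,\]
and a nonzero one has at least two nonzero entries.

Let $L=R\cap t^{-1}R$, the ideal with exponents $\{5,10,11,12,\dots\}$. Whenever
$d$ and $d-2$ lie in $H$, so does $d-1$. Hence a homogeneous relation
$\rho(p,q)$ has its entries in $R$ exactly when $p,q\in L$, and therefore
$Z=\rho(L\oplus L)\cong L^{\oplus2}$. Since $\tr_R(L)\supseteq L+tL=\m$,
Proposition \ref{chain} applied to $L$ shows that $\m$ kills
$\Ext^i_R(I,R)\cong\Ext^{i-1}_R(L,R)^{\oplus2}$ for all $i\ge2$.

For $i=1$, by Proposition \ref{chain} and \eqref{tensor} it suffices to prove
$\m(Z\cap IF)\subseteq IZ$. After division by $t^{10}$, this says that
$\m\rho(p,q)\subseteq KZ=\rho(KL\oplus KL)$ for each homogeneous relation
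$\rho(p,q)$ with entries in $K$. Write $p=\alpha t^{d-1}$ and
$q=\beta t^{d-2}$. If $\alpha\ne0$, then $E$ contains $d$ and one of $d-1,d-2$,
so $d\in\{1,2\}$ or $d\ge6$. If $\beta\ne0$, then $E$ contains $d-2$ and one of
$d-1,d$, so $d-2\in\{0,1\}$ or $d-2\ge5$. Thus $p,q\in k+kt+t^5k[t]$. It follows
that $\m p$ and $\m q$ have exponents in $\{5,6,7,10,11,12,\dots\}$, and this is
the set of exponents of $KL=L+tL+t^2L$.
\end{proof}

\end{document}
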